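\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ff}{\varphi}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Level lines and flow lines of perturbed free fields]{Level lines and flow lines of\\ continuous perturbations of the Gaussian free field}
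\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a Gaussian free field (GFF) on the disk and let $f$ be a random continuous function which vanishes on the boundary and may depend on $h$ in any way. The law of $h+f$ can be singular with respect to that of $h$. We show that $h+f$ nevertheless has a level line ($\kappa=4$) and a flow line ($\kappa\in(0,4)$) at all but countably many heights in an explicit interval. These are simple curves which are locally determined by $h+f$, monotone in the field, and stable under uniform approximation. This answers the existence part of a question of Papon. We also give a criterion for the line to exist at height zero, and check it for independent perturbations and for the sine-Gordon field with $\beta<6\pi$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parindent 0pt
\setlength{\parskip}{0.2cm}

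\section{Introduction}

For $\kappa\in(0,4]$, Schramm's $\SLE_\kappa$ \cite{Sch} is a random simple curve which can be read off from the Gaussian free field (GFF). When $\kappa=4$ it is a level line of the field \cite{SS}, and when $\kappa<4$ it is a flow line of the formal vector field $e^{ih/\chi}$ \cite{Dub,MS}. As the GFF is only a distribution, these curves are not defined pointwise. One first builds a coupling and then shows that the curve is a.s.\ a function of the field. This function is defined only up to null sets, so it says nothing about a field with a singular law, even one which is uniformly close to a GFF. In this article we construct the curves for such fields.

Fix $\kappa\in(0,4]$ and set
\[ \lambda=\frac{\pi}{\sqrt\kappa},\qquad \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad c_*=\begin{cases}\pi\chi/2&\text{if }\kappa<4,\\ \lambda&\text{if }\kappa=4.\end{cases} \]
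Let $\phi(z)=(z+i)/(1+iz)$, which maps $\D$ onto $\h$, and let $\Fh_0=\lambda-\frac{2\lambda}{\pi}\arg\phi-\chi\arg\phi'$ with $\arg\phi'(0)=0$. Let $h$ be the sum of $\Fh_0$ and a zero-boundary GFF on $\D$. For $|c|<c_*$, the field $h+c$ determines a simple curve $\eta(h+c)$ from $-i$ to $i$. We call it the \emph{line} of $h+c$: it is a level line if $\kappa=4$, and the flow line of $h$ with angle $c/\chi$ if $\kappa<4$. Say that a random distribution is \emph{classical of height $c$} if its law is absolutely continuous with respect to that of $h+c$. The map $\eta$ can be applied to any classical field.

Let $C_0$ be the space of continuous functions on $\ol\D$ which vanish on $\partial\D$. A \emph{continuous perturbation of the GFF} is a field
\[ \ff=h+f,\qquad f\in C_0\text{ random}. \]
We assume nothing about the joint law of $h$ and $f$ or about the modulus of continuity of $f$. We also allow $h$ to be replaced here by any classical field of height $0$, for example one built from a massive GFF.

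We say that a random simple curve $\eta_c(\ff)$ in $\ol\D$ from $-i$ to $i$ is \emph{the line of $\ff$ at height $c$} if it is a.s.\ determined by $\ff$ and has the following property. Whenever classical fields $\ff_n$ of height $c$ are coupled with $\ff$ so that $\ff_n-\ff-c\in C_0$,
\begin{equation}\label{eqn:def}
\|\ff_n-\ff-c\|_\infty\to0\ \text{in probability}\quad\Longrightarrow\quad \eta(\ff_n)\to\eta_c(\ff)\ \text{in probability},
\end{equation}
where the curves converge in the Hausdorff metric. Such sequences $(\ff_n)$ always exist, so there is at most one line at each height.

\begin{theorem}\label{thm:main}
Fix $\kappa\in(0,4]$ and let $\ff$ be a continuous perturbation of the GFF. There is a deterministic countable set $E$ so that $\eta_c(\ff)$ exists for every $c\in(-c_*,c_*)\setminus E$. Moreover, let $\ff'$ be a second continuous perturbation on the same probability space, with exceptional set $E'$, and let $c\notin E$, $c'\notin E'$.
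\begin{enumerate}[(i)]
\item\label{it:mono} If $c\le c'$, then a.s.\ on the event that $(\ff'+c')-(\ff+c)$ is a non-negative element of $C(\ol\D)$, the curve $\eta_{c'}(\ff')$ lies weakly to the left of $\eta_c(\ff)$.
\item\label{it:local} If $c=c'$ and $U\subseteq\ol\D$ is relatively open, then a.s.\ on the event that $\ff=\ff'$ in $U$ and $\eta_c(\ff)\subseteq U$, we have $\eta_c(\ff')=\eta_c(\ff)$.
\end{enumerate}
\end{theorem}

We now describe the problem behind Theorem~\ref{thm:main} and the closest earlier work. Level lines of the massive GFF were studied in \cite{BBC,MaS} and constructed by Papon \cite{Pap} using absolute continuity. Powell and Wu \cite{PW} and Lupu and Wu \cite{LW} treated deterministic harmonic perturbations with rough boundary data. In all of these cases the field is locally absolutely continuous with respect to the GFF inside the domain. Papon \cite[Section~1.3]{Pap} pointed out that a number of interacting fields are the sum of a GFF and a more regular non-Gaussian field which is coupled to it, and asked whether the level line coupling extends to these. Her first example is the sine-Gordon field with $\beta<6\pi$ \cite{BH}, a model which is singular with respect to the GFF once $\beta\ge4\pi$ \cite{GM}. Theorem~\ref{thm:main} constructs the curve for every continuous perturbation, and \eqref{it:local} is the analog of its being a local set. We do not compute its Loewner driving function, and we identify the conditional law of the field only when $f$ is independent of $h$.

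Our starting point is the idea which Doherty, Kavvadias and Miller \cite{DKM} used to study the $\SLE$ fan. Lines of nearby angles stay close together and trap the lines between them, and the trapped bundle can be cut into small pieces by removing finitely many points. Every connected subset of the bundle is then locally connected, no matter how it was selected \cite[Proposition~5.5, Remark~5.6]{DKM}. We apply this idea to the larger bundle formed by the lines of $h+v$ for all uniformly small Cameron--Martin shifts $v$. Since the cuts depend only on $h$, the dependence between $f$ and $h$ causes no difficulty.

Our second theorem deals with the prescribed height $0$. Fix $\alpha\in(1/2,1)$ and let $\psi(z)=(1-|z|^2)^\alpha$, so that $\psi\in H_0^1(\D)$. Write $\psi C_0=\{\psi u:u\in C_0\}$.

\begin{theorem}\label{thm:zero}
Let $\ff=h+f$ with $f\in\psi C_0$. Suppose that there are fields $\ff^s=h+s\psi+f^s$, $s\in[0,1]$, with $f^s\in\psi C_0$, so that the law of $\ff$ is absolutely continuous with respect to that of each $\ff^s$ and so that for $s<s'$ we a.s.\ have $\ff^{s'}-\ff^s>0$ in $\D$. Then Theorem~\ref{thm:main} holds with $0\notin E$.
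\end{theorem}

We write $H_Ou$ for the harmonic extension to a domain $O$ of the values of $u$ on $\partial O$.

\begin{corollary}\label{cor:ind}
If $f\in\psi C_0$ is independent of the GFF $h$, then $\eta_0(h+f)$ exists. If $\kappa=4$, then given $f$ and this curve, the restrictions of $h+f$ to its complementary components $O$ in $\D$ are distributed as $h_O\mp\lambda+f-H_Of$. Here the $h_O$ are independent zero-boundary GFFs, and the sign is $-$ on the left of the curve and $+$ on the right.
\end{corollary}

The case $f=0$ says that the usual lines of the GFF are continuous for the uniform norm under arbitrary couplings. For the next statement, we identify $\D$ with a round disk in the unit torus.

\begin{corollary}\label{cor:sg}
Let $\Phi$ be the sine-Gordon field on the torus from \cite{BH}, with $\beta\in(0,6\pi)$ and any coupling constant. Fix $\omega\in C_c(\D)$ and impose boundary conditions by setting $\ff=\Fh_0+\sqrt{2\pi}\,(\Phi-(1-\omega)H_\D\Phi)$. Then $\eta_0(\ff)$ exists for every $\kappa\in(0,4]$.
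\end{corollary}

\subsection*{Outline} Section~\ref{sec:prelim} lists the results that we use. In Section~\ref{sec:cm} we order the lines of Cameron--Martin shifts of $h$ and construct the finite cuts. We prove Theorem~\ref{thm:main} in Section~\ref{sec:construction}, and Theorem~\ref{thm:zero} and its corollaries in Section~\ref{sec:zero}. Appendix~\ref{app} contains a lemma on boundary hitting.

\section{Preliminaries}\label{sec:prelim}

We fix notation for curves in Section~\ref{subsec:curves}. Sections~\ref{subsec:local} and~\ref{subsec:ig} concern local sets and the couplings of $\SLE$ with the GFF. The sets in Section~\ref{subsec:ale} are needed only for $\kappa=4$.

\subsection{Curves and their sides}\label{subsec:curves}
A \emph{chord} is a simple curve $\gamma$ in $\ol\D$ from $-i$ to $i$. If we extend it by the rays $\pm i[1,\infty)$, its complement in $\C$ has two components, $L(\gamma)\ni-2$ and $R(\gamma)\ni2$. We write $\gamma\preceq\gamma'$, and say that $\gamma'$ is weakly to the left of $\gamma$, if $R(\gamma)\subseteq R(\gamma')$. This is equivalent to each of
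\[ L(\gamma')\subseteq L(\gamma),\qquad \gamma'\cap R(\gamma)=\emptyset,\qquad \gamma\cap L(\gamma')=\emptyset,\qquad R(\gamma)\cap L(\gamma')=\emptyset. \]
If chords $\gamma_n$ converge to a chord $\gamma$ in the Hausdorff metric, then each compact subset of $L(\gamma)$ eventually lies in $L(\gamma_n)$, and likewise for $R$. Hence $\preceq$ is preserved under such limits.

Let $\CC$ be the set of $F\in C(\ol\D)$ which equal a constant $c(F)\in(-c_*,c_*)$ on $\partial\D$, and let $\CG=\CC\cap H^1(\D)$. Fix a countable set of functions $w\in C_c^\infty(\D)$ for which the ratios $w/\psi$ are dense in $C_0$. Let $\CQ$ consist of those rational linear combinations of $1$, $\psi$ and these functions which belong to $\CC$. It is a countable subset of $\CG$ which is uniformly dense in $\CC$.

\subsection{Local sets}\label{subsec:local}
The GFF is normalized to have covariance $-\log|z-w|+O(1)$. A random closed set $A$ is \emph{local} for $h$ if, given $A$ and a function $\Fh_A$ which is harmonic off $A$, the field off $A$ is the sum of $\Fh_A$ and a zero-boundary GFF \cite{SS}. All of our local sets are determined by $h$, and $A\cup\partial\D$ is connected. If $A,B$ are two such sets, then $A\cup B$ is local and
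\begin{equation}\label{eqn:union}
\Fh_{A\cup B}-\Fh_A\to0\quad\text{at each point of }(A\cup\partial\D)\setminus B;
\end{equation}
see \cite[Lemmas~3.10, 3.11]{SS} and \cite[Proposition~3.8]{MS}.

\subsection{Level lines, flow lines and counterflow lines}\label{subsec:ig}
The following facts are from \cite[Theorems~1.1--1.4, Proposition~3.4]{MS} for $\kappa\ne4$ and from \cite{SS,WW} for $\kappa=4$.

Let $\wt\kappa>0$ and $\wt\lambda=\pi/\sqrt{\wt\kappa}$. Consider a GFF on $\h$ with boundary values $-\wt\lambda(1+r(x))$ for $x<0$ and $\wt\lambda(1+r(x))$ for $x>0$, where $r>-2$ is a step function. It determines a continuous curve from $0$ to $\infty$, which we call its $\SLE_{\wt\kappa}$ curve. This is an $\SLE_{\wt\kappa}(\underline\rho)$ process for which the force points between $0$ and $x$ have total weight $r(x)$. It does not return to $\R$ if $r\ge\wt\kappa/2-2$. The dependence on the field is local in the following sense.

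\begin{itemize}
\item[(L)] The curve stopped on leaving a relatively open set $U\ni0$ is a function of the restriction of the field to $U$. If two GFFs have the same domain and boundary data near $\ol U$, then these restrictions have equivalent laws and the function is the same for both.
\end{itemize}

With $\wt\kappa=\kappa$ and the coordinate change rule $h\mapsto h\circ\phi-\chi\arg\phi'$ we obtain the chord $\eta(h+c)$, which is an $\SLE_\kappa(-c/\lambda;c/\lambda)$. Its initial segments are local. After mapping the slit domain to $\h$, with the tip sent to $0$ and $i$ to $\infty$, the boundary values of $h+c$ are $-\lambda$ and $\lambda$ on the left and right sides of the curve. For $c>0$, the conditional law of $\eta(h+c)$ given $\eta(h)$ is that of an $\SLE_\kappa(-c/\lambda;c/\lambda-2)$ in the component to the left of $\eta(h)$ (see \cite[Proposition~7.4]{MS} and \cite{WW}). The symmetry $h(z)\mapsto-h(-\ol z)$ exchanges left and right.

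For $g\in\CG$, the Cameron--Martin theorem shows that $h+g$ and $h+c(g)$ have equivalent laws. Thus
\[ \gamma_g:=\eta(h+g) \]
is defined. The Cameron--Martin density factors according to the splitting of $H_0^1(\D)$ into $H_0^1(\D\setminus A)$ and its orthogonal complement. Consequently $A=\gamma_g([0,t])$ is local for $h$ for each $t\le\infty$, and $\Fh_A+g$ has the boundary values along the curve which were described above.

Now let $\kappa<4$, $\kappa'=16/\kappa$ and $\lambda'=\pi/\sqrt{\kappa'}=\lambda-\pi\chi/2$. The \emph{counterflow line} of a field is the $\SLE_{\kappa'}$ curve of its negative. For the counterflow line from $\infty$ to $0$ in $\h$, a boundary value $-a$ on $\R_-$ or $a$ on $\R_+$ corresponds to the total weight $(a+\pi\chi)/\lambda'-1$, and
\begin{equation}\label{eqn:threshold}
(a+\pi\chi)/\lambda'-1\ge\kappa'/2-2\quad\Longleftrightarrow\quad a\ge\lambda-\pi\chi/2.
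\end{equation}
Let $\zeta_g$ be the counterflow line of $h+g$ from $i$ to $-i$, where we also allow $|c(g)|=\pi\chi/2$. It is continuous and meets $\partial\D$ only at its two ends. Its left and right boundaries are the flow lines of $h+g$ with angles $\pi/2$ and $-\pi/2$.

\subsection{Arc loop ensembles and first passage sets}\label{subsec:ale}
Let $\kappa=4$. A zero-boundary GFF on a Jordan domain $O$ determines a local set $\mathbf A_{-\lambda,\lambda}$, the \emph{arc loop ensemble} (ALE), with the following a.s.\ properties; see \cite{ASW}, \cite[Sections~3, 4]{AS} and \cite{ALS2}.
\begin{itemize}
\item[(A1)] Its complementary components are Jordan domains, and its harmonic function equals $-\lambda$ or $\lambda$ on each. For each $\eps>0$, only finitely many have diameter greater than $\eps$.
\item[(A2)] Its intersection with $O$ is a union of disjoint open crosscuts of $O$. Each of them lies on the boundaries of two components, which have opposite labels.
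\item[(A3)] Any two components are joined by a finite chain of components in which consecutive ones share a crosscut.
\end{itemize}
We also use two facts about the first passage sets $\mathbf A_{-a}$, $a>0$.
\begin{itemize}
\item[(A4)] The components of the ALE with label $-\lambda$ are complementary components of $\mathbf A_{-\lambda}$. Sampling $\mathbf A_{-\lambda}$ in each complementary component of $\mathbf A_{-a}$ gives $\mathbf A_{-a-\lambda}$ \cite{ALS1}.
\item[(A5)] $\mathbf A_{-a}$ can be coupled so as to contain a Poisson process of Brownian excursions from $\partial O$ with intensity proportional to $a^2$ \cite{ALS2}.
\end{itemize}

\section{Lines of Cameron--Martin shifts}\label{sec:cm}

\subsection{Main statements}
This section proves three properties of the curves $\gamma_g$. The later sections use only their statements.

\begin{proposition}\label{prop:order}
If $g',g\in\CG$ are deterministic and $g'\le g$, then $\gamma_{g'}\preceq\gamma_g$ a.s.
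\end{proposition}

\begin{proposition}\label{prop:cuts}
Almost surely, for every $\delta>0$ there exists $N<\infty$ so that every curve $\gamma_v$ with $v\in\CQ$ and $0\le v\le c_*$ is a union of at most $N$ arcs of diameter at most $\delta$.
\end{proposition}

\begin{proposition}\label{prop:close}
Almost surely, $L(\gamma_0)$ is the union of the sets $L(\gamma_c)$ over rational $c\in(0,c_*)$.
\end{proposition}

The last two statements have mirror images. By absolute continuity, they also hold with $h+g_0$ in place of $h$ for all $g_0\in\CQ$ with $c(g_0)=0$.

\subsection{The case $\kappa<4$}
The next lemma extends \cite[Lemma~5.7]{MS} to angles which depend on the position.

\begin{lemma}\label{lem:tip}
Suppose that $|c(g_1)|\le\pi\chi/2$ and $\|g-g_1\|_\infty\le\pi\chi/2$. Then a.s., for every $t$, the curve $\zeta_{g_1}$ first hits $\gamma_g([0,t])$ at $\gamma_g(t)$.
\end{lemma}
\begin{proof}
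Fix $t$, condition on $A=\gamma_g([0,t])$, and let $\Omega=\D\setminus A$. In $\Omega$, the field $h+g_1$ is the sum of a zero-boundary GFF, the function $g_1-H_\Omega g_1\in H_0^1(\Omega)$, and the harmonic function $\Fh_A+H_\Omega g_1$. Map $\Omega$ to $\h$, sending the tip to $0$ and $i$ to $\infty$. The boundary values become $\mp\lambda-(g-g_1)$ on the two sides of $A$ and $\mp\lambda+c(g_1)$ on the two arcs of $\partial\D$. They all satisfy \eqref{eqn:threshold}.

By (L), $\zeta_{g_1}$ is the counterflow line of this conditional field until it hits $A$. It does hit $A$, since it ends at $-i$, and as it is continuous it does so at a prime end of $\Omega$. Lemma~\ref{lem:hit} and its mirror image exclude every prime end other than the tip. This proves the claim for all rational $t$.

Let $\sigma(t)$ be the hitting time of $\gamma_g([0,t])$. For general $t$, take rational $t_n\downarrow t$. Then $\sigma(t_n)$ increases to a time $\sigma_*\le\sigma(t)$ with $\zeta_{g_1}(\sigma_*)=\gamma_g(t)$, so $\sigma_*=\sigma(t)$.
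\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:order}--\ref{prop:close} for $\kappa<4$]
For Proposition~\ref{prop:order}, linear interpolation reduces us to the case $g-g'\le\pi\chi$. Either $c(g)\ge0$ or $c(g')\le0$, and by symmetry we may assume the former. Apply Lemma~\ref{lem:tip} to $g'$ and $g_1=g-\pi\chi/2$. It shows that $\gamma_{g'}\subseteq\zeta_{g_1}$. The left boundary of $\zeta_{g_1}$ is $\gamma_g$, so $\gamma_{g'}\cap L(\gamma_g)=\emptyset$.

For Proposition~\ref{prop:cuts}, divide $\zeta_0$ into $N$ time intervals whose images have diameter at most $\delta$. By Lemma~\ref{lem:tip}, $\gamma_v=\zeta_0\circ\sigma_v$ with $\sigma_v$ non-increasing. The preimages of the $N$ intervals under $\sigma_v$ are intervals, and their closures give the required arcs.

Finally, \cite[Proposition~3.1]{DKM} states in particular that an $\SLE_\kappa(-c/\lambda;c/\lambda-2)$ converges in probability in the Hausdorff metric to the right boundary arc as $c\downarrow0$. Thus $\gamma_c\to\gamma_0$ in probability. As the sets $L(\gamma_c)$ are nested, Proposition~\ref{prop:close} follows.
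\end{proof}

\subsection{The case $\kappa=4$}
There is now no counterflow line, and we construct the finite cuts directly. For $g=0$, the first lemma goes back to \cite{ASW,ALS1}.

\begin{lemma}\label{lem:enter}
Let $g\in\CG$ and let $A$ be a local set. Almost surely, $\gamma_g$ does not enter any component $O$ of $\D\setminus A$ such that $O$ is a Jordan domain, $\Fh_A$ is bounded in $O$, and the boundary values of $\Fh_A+g$ on $\partial O$ are all at least $\lambda$ or all at most $-\lambda$.
\end{lemma}
\begin{proof}
We treat values at least $\lambda$. Fix a rational $t$, condition on $A$ and $B=\gamma_g([0,t])$, and suppose that $\gamma_g(t)\in O$. Let $\Omega$ be the component of $O\setminus B$ with $\gamma_g(t)$ on its boundary. After time $t$, the curve runs in $\Omega$ until it reaches a point $p\in\partial O$, possibly $p=i$. As the curve is simple, $p\notin B$. Hence the prime end which it reaches lies in an open boundary arc $I$ of $\Omega$ which is contained in $\partial O$ and at positive distance from $B$. We can take $I$ from a countable family of such arcs determined by $A$ and $B$.

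Fix one such $I$. In $\Omega$, the field $h+g$ is the sum of a zero-boundary GFF, an element of $H_0^1(\Omega)$, and $\Fh_{A\cup B}+H_\Omega g$. By \eqref{eqn:union}, applied in both orders, this harmonic function is bounded near the tip and near $I$. Its boundary values are $\mp\lambda$ on the two sides of the tip and at least $\lambda$ on $I$. By (L), the continuation of $\gamma_g$ is the level line of this field. Since $\chi=0$, we may map $\Omega$ to $\h$ so that the tip goes to $0$ and $I$ into $(0,\infty)$, without changing the boundary values. Lemma~\ref{lem:hit} with $\wt\kappa=4$ shows that the curve a.s.\ does not leave $\Omega$ through $I$.
\end{proof}

We next define \emph{cells} and \emph{holes}. The only cell of generation $0$ is the component $O_0$ of $\D\setminus\gamma_0$ on the left, where $h$ has boundary value $-\lambda$. In each cell of generation $n$ we sample the ALE of the conditional field. Its components with boundary value $\lambda$ or $-2\lambda$ are holes, and those with boundary value $0$ or $-\lambda$ are the cells of generation $n+1$. By (A2), each crosscut separates a hole from a cell. Let $K$ be $\ol O_0$ with all of the holes removed. This is one of the two-valued sets whose adjacency graph was shown to be connected in \cite{AS}. Proposition~\ref{prop:cuts} requires a different property, which we now prove.

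Call a compact set \emph{$\delta$-divisible} if it is a finite union of closed sets, its \emph{pieces}, which have diameter at most $\delta$ and finite pairwise intersections. A \emph{junction} is a point which lies in two pieces.

\begin{lemma}\label{lem:divisible}
Almost surely, $K$ is $\delta$-divisible for every $\delta>0$.
\end{lemma}
\begin{proof}
\noindent{\it Step 1. The cells become small.}
Reversing all labels preserves the law of the ALE. The nested family of cells therefore has the same law as the family obtained by always keeping the components with label $-\lambda$. By (A4), generation $n$ of the latter consists of complementary components of $\mathbf A_{-n\lambda}$ in $O_0$.

Uniformize $O_0$ by the disk. The map extends to a homeomorphism of the closures. Cover the closed disk by finitely many balls $B(z,\eps)$. For each of them, the excursion measure gives positive mass to the paths which separate $B(z,\eps)$ from $\partial B(z,2\eps)$ in the disk. By (A5), with probability tending to $1$ as $n\to\infty$ the set $\mathbf A_{-n\lambda}$ contains such a path for every ball. Thus the supremum of the diameters of the cells of generation $n$ tends to $0$ in probability. It is non-increasing, so it tends to $0$ a.s.

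It now suffices to prove the following claim and to apply it finitely many times. \emph{Let $O$ be a cell and $\delta,\eps>0$. If $K\cap\ol{O'}$ is $\delta$-divisible for every cell $O'\subseteq O$ of the next generation, then $K\cap\ol O$ is $(\delta+2\eps)$-divisible.}

\noindent{\it Step 2. The large components.}
By (A2) and (A3), the components of the ALE in $O$ form a tree whose edges are the crosscuts. Fix $\eps_1\in(0,\delta/3)$ and let $\CT$ be a finite subtree containing every component of diameter greater than $\eps_1$. Let $\ell_1,\ell_2,\dots$ be the open crosscuts between a component in $\CT$ and one outside $\CT$, and let $O_k'$ be the component of $O\setminus\ell_k$ which does not contain the components in $\CT$.

We have $\diam(\ell_k)\le\eps_1$. Also $\diam(\ell_k)\to0$, because the $\ell_k$ are disjoint arcs of finitely many Jordan curves. In a Jordan domain, a crosscut of small diameter has a side of small diameter, and this side cannot contain the largest component of the ALE. So if $\eps_1$ is small enough, then $\diam(O_k')\le\eps$ and $\diam(O_k')\to0$. It follows that $\ol O$ is the union of the sets $\ol U$, $U\in\CT$, and the sets $\ol{O_k'}$.

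Let $Z=K\cap\bigcup_{U\in\CT}\ol U$. For each cell $U\in\CT$, take the given pieces of $K\cap\ol U$. For each hole $U\in\CT$, remove from $\partial U$ the finitely many open crosscuts shared with cells of $\CT$, and cut the rest into arcs of diameter at most $\delta/3$. Then move each cut point which lies in some $\ell_k$ to an endpoint of $\ell_k$. The resulting arcs have diameter at most $\delta$. Apart from a shared open crosscut, the closures of two components have at most two common points. We have therefore divided $Z$ into pieces $Z_j$ of diameter at most $\delta$ with finitely many junctions. No junction lies on an $\ell_k$ which borders a hole of $\CT$.

\noindent{\it Step 3. Attaching the small parts.}
If $\ell_k$ contains no junction, then by connectedness $\ol{\ell_k}$ lies in one $Z_j$, and we add $K\cap\ol{O_k'}$ to this piece. The enlarged pieces have diameter at most $\delta+2\eps$, and they are closed because $\diam(O_k')\to0$. They have no new junctions, since $\ol{O_k'}$ meets $Z$ and the other sets $\ol{O_m'}$ only in $\ol{\ell_k}$.

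Each of the finitely many remaining crosscuts $\ell_k$ borders a cell of $\CT$, so it borders a hole on the side of $O_k'$. Hence $(K\cap\ol{O_k'})\setminus\ell_k$ is closed and meets the other pieces only at the endpoints of $\ell_k$. We take it as a new piece. This proves the claim.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:order}--\ref{prop:close} for $\kappa=4$]
For Proposition~\ref{prop:order} we may again assume that $c(g)\ge0$. Let $A=\gamma_{g'}$. In a component of $\D\setminus A$ on the right, $\Fh_A+g$ has boundary values $\lambda+g-g'$ on $A$ and $\lambda+c(g)$ on $\partial\D$. By Lemma~\ref{lem:enter}, $\gamma_g$ enters no such component. As it traces no arc of $\partial\D$, it is disjoint from $R(\gamma_{g'})$.

For Proposition~\ref{prop:cuts}, let $0\le v\le\lambda$. Then $\gamma_v\subseteq\ol O_0$ by Proposition~\ref{prop:order}. Since $\lambda+v\ge\lambda$ and $-2\lambda+v\le-\lambda$, Lemma~\ref{lem:enter} shows that $\gamma_v$ enters no hole. Thus $\gamma_v\subseteq K$. Divide $K$ as in Lemma~\ref{lem:divisible}, with $m$ junctions. The simple curve $\gamma_v$ visits each junction at most once and stays in one piece between these visits. So we may take $N=m+1$.

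For Proposition~\ref{prop:close}, condition on $\gamma_0$ and fix $z\in O_0$. Revealing $\gamma_c$ changes the conditional mean of $h$ at $z$ by a centered random variable with values in $[-c,2\lambda]$, whose variance is therefore at most $2\lambda c$. This variance is the expected decrease in the log conformal radius seen from $z$ \cite[Proposition~6.5]{MS}. So the conformal radius of the component of $O_0\setminus\gamma_c$ containing $z$ tends in probability to that of $O_0$. The components on the right shrink as $c\downarrow0$. Hence this component is eventually on the left, and it increases to $O_0$. In particular, every limit point of the curves $\gamma_c$ lies in $\gamma_0\cup\partial\D$.

Fix $c_0\in(0,\lambda)\cap\Q$. The curves $\gamma_c$, $0<c<c_0$, lie in the closed region between $\gamma_0$ and $\gamma_{c_0}$. Since $c_0/\lambda-2<0$, these two curves meet arbitrarily close to $-i$ and to $i$. Two such meeting points cut the region into two small ends and a compact middle part which avoids $\pm i$. In the middle part, $\gamma_0$ and $\partial\D$ are at positive distance. The portion of $\gamma_c$ in it is connected and meets $\gamma_0$, so its limit points lie on $\gamma_0$. Thus all limit points of the $\gamma_c$ lie on $\gamma_0$, which implies the proposition.
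\end{proof}

\section{Construction of the lines}\label{sec:construction}

\subsection{Overview}
We trap the line of $h+F$ between the curves $\gamma_g$ with $g<F$ and those with $g>F$. Two things have to be shown. First, the trapped set must depend only on the sum $h+F$. For this we extend Proposition~\ref{prop:order} in Section~\ref{subsec:couplings} to classical fields which are coupled in any way. Second, the trapped set must be a simple curve. In Section~\ref{subsec:envelopes} we show by monotonicity that at all but countably many heights it is the common boundary of its two sides, and then apply Proposition~\ref{prop:cuts}. We finish the proof in Section~\ref{subsec:complete}.

\subsection{Arbitrary couplings}\label{subsec:couplings}
The idea is to run the stochastic heat equation from both fields with the same noise. Let $e_k$ and $\mu_k$ be the orthonormal Dirichlet eigenfunctions and the eigenvalues of $-\Delta$ on $\D$, and let $P_t=e^{t\Delta}$. Let $N_k$ be i.i.d.\ standard Gaussians which are independent of everything else. For a classical field $\ff$ of height $c$ and $t>0$, set
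\[ \xi_t=\sum_k\Big(\frac{2\pi(1-e^{-2\mu_kt})}{\mu_k}\Big)^{1/2}N_ke_k,\qquad G_t\ff=c+P_t(\ff-\Fh_0-c),\qquad T_t\ff=\Fh_0+\xi_t+G_t\ff. \]
Since $\ff-\Fh_0-c\in H^{-1}(\D)$, we have $G_t\ff\in\CG$. Since $\sum_ke^{-4\mu_kt}<\infty$, Kakutani's theorem shows that $\Fh_0+\xi_t$ and $h$ have equivalent laws. So, conditionally on $\ff$, the results of Section~\ref{sec:cm} apply to $T_t\ff$ with the deterministic shift $G_t\ff$.

\begin{lemma}\label{lem:heat}
If $\ff$ is classical, then $\eta(T_t\ff)\to\eta(\ff)$ in probability as $t\downarrow0$.
\end{lemma}
\begin{proof}
By absolute continuity we may take $\ff=h+c$. Then $T_t\ff$ has the same law as $\ff$ and converges to $\ff$ in probability in $H^{-1}(\D)$. By Lusin's theorem, $\eta$ is uniformly continuous on a compact set of probability at least $1-\eps$. Both fields lie in this set with probability at least $1-2\eps$.
\end{proof}

\begin{lemma}\label{lem:coupled}
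Let $\ff_1,\ff_2$ be classical fields of heights $c_1\le c_2$ on a common probability space. Almost surely on the event that $\ff_2-\ff_1$ is a non-negative element of $C(\ol\D)$, we have $\eta(\ff_1)\preceq\eta(\ff_2)$.
\end{lemma}
\begin{proof}
On this event,
\[ G_t\ff_2-G_t\ff_1=(c_2-c_1)(1-P_t1)+P_t(\ff_2-\ff_1)\ge0. \]
Conditioning on $(\ff_1,\ff_2)$ and applying Proposition~\ref{prop:order} gives $\eta(T_t\ff_1)\preceq\eta(T_t\ff_2)$. Now let $t\downarrow0$ along a sequence for which the convergence in Lemma~\ref{lem:heat} is almost sure.
\end{proof}

\subsection{The trapped set}\label{subsec:envelopes}
We work on the a.s.\ event that Propositions~\ref{prop:order}--\ref{prop:close}, with their mirror images and shifted versions, hold for all elements of $\CQ$. This event depends only on $h$. For every $F\in\CC$, define
\[ L(F)=\bigcup_{g\in\CQ,\ g>F}L(\gamma_g),\qquad R(F)=\bigcup_{g\in\CQ,\ g<F}R(\gamma_g),\qquad X(F)=\ol\D\setminus(L(F)\cup R(F)), \]
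where the inequalities are strict on all of $\ol\D$. The sets $L(F)$ and $R(F)$ are open and connected, and they are disjoint by Proposition~\ref{prop:order}. Let $(z_k)_{k\ge1}$ enumerate $\Q^2$, write $d_k(S)=\min(1,\dist(z_k,S))$, and set
\[ \gap(F)=\sum_{k\ge1}2^{-k-1}\Big(\big[d_k(R(F))-d_k(\C\setminus L(F))\big]+\big[d_k(L(F))-d_k(\C\setminus R(F))\big]\Big). \]
Both brackets are non-negative. If $\gap(F)=0$, then $X(F)\subseteq\ol{L(F)}\cap\ol{R(F)}$.

\begin{lemma}\label{lem:gap}
Let $F_1,\dots,F_n\in\CC$. Suppose that for each $j<n$ there is a chord $\gamma$ with $L(\gamma)\subseteq L(F_j)$ and $R(\gamma)\subseteq R(F_{j+1})$. Then $\sum_j\gap(F_j)\le1$. This applies in particular if $F_1<\dots<F_n$ on $\ol\D$.
\end{lemma}
\begin{proof}
We have $\C\setminus L(F_j)\subseteq\ol{R(\gamma)}\subseteq\ol{R(F_{j+1})}$, so $d_k(R(F_{j+1}))\le d_k(\C\setminus L(F_j))$. The sum over $j$ of the first brackets is thus bounded by a telescoping sum and is at most $1$. The second brackets are treated in the same way. For the last assertion, take $\gamma=\gamma_g$ with $g\in\CQ$ and $F_j<g<F_{j+1}$.
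\end{proof}

\begin{lemma}\label{lem:arc}
Let $F\in\CC$ with $\gap(F)=0$.
\begin{enumerate}[(i)]
\item\label{it:conv} Let $\gamma^n$ be chords so that, whenever $g^\pm\in\CQ$ and $g^-<F<g^+$, we have $\gamma_{g^-}\preceq\gamma^n\preceq\gamma_{g^+}$ for all large $n$. Then $\gamma^n\to X(F)$ in the Hausdorff metric.
\item\label{it:arc} If $c(F)\ne0$ or $F\in\psi C_0$, then $X(F)$ is a chord.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{it:conv}, each compact subset of $L(F)$ eventually lies in $L(\gamma^n)$, and likewise for $R$. So all limit points of the $\gamma^n$ are in $X(F)$. Conversely, every ball centered on $X(F)$ meets both $L(F)$ and $R(F)$. It therefore meets the extension of $\gamma^n$ by the two rays for all large $n$. This proves \eqref{it:conv}.

For \eqref{it:arc}, we may assume by symmetry that $c(F)\ge0$. There is $g_0\in\CQ$ with $c(g_0)=0$ and $0\le F-g_0<c_*$. Indeed, if $c(F)>0$ we take $g_0$ uniformly close to $F-c(F)$. If $F\in\psi C_0$ we take $g_0=w-\eps\psi$, where $\eps$ is a small rational and $w\in\CQ$ satisfies $|F-w|\le\eps\psi$.

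Choose $g_n\in\CQ$ with $g_n>F$ and $g_n\to F$ uniformly. By \eqref{it:conv}, $\gamma_{g_n}\to X(F)$. By Proposition~\ref{prop:cuts} for $h+g_0$, for each $\delta$ there is an $N$ so that $\gamma_{g_n}$ is a union of $N$ continua of diameter at most $\delta$ for all large $n$. Passing to a subsequence along which each of these converges, we see that the continuum $X(F)$ has the same property. By Sierpi\'nski's criterion it is locally connected, and hence it contains a chord $\gamma$ \cite[Chapter~VIII]{Nad}. As $L(F)$ and $R(F)$ are connected, $L(F)\subseteq L(\gamma)$ and $R(F)\subseteq R(\gamma)$. Therefore
\[ X(F)\subseteq\ol{L(\gamma)}\cap\ol{R(\gamma)}\cap\ol\D=\gamma. \qedhere \]
\end{proof}

These two lemmas are pathwise. They show that a.s., \emph{simultaneously for all} $f\in C_0$, the set $X(f+c)$ is a chord for all but countably many $c$. We next compare two decompositions, and mark the objects built from $h'$ with a prime.

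\begin{lemma}\label{lem:intrinsic}
Let $h,h'$ be classical fields of height $0$, and let $F,F'$ be random elements of $\CC$ with deterministic boundary values $c\le c'$, all on one probability space. Almost surely on the event that $(h'+F')-(h+F)$ is a non-negative element of $C(\ol\D)$, we have $R(F)\subseteq R'(F')$ and $L'(F')\subseteq L(F)$.
\end{lemma}
\begin{proof}
Let $g\in\CQ$ with $g<F$. Choose $g'\in\CQ$ with $0<F'-g'<\min(F-g)$. Then $h'+g'\ge h+g$ and $c(g')\ge c(g)$. Lemma~\ref{lem:coupled} holds simultaneously for the countably many pairs $(g,g')$, and gives $R(\gamma_g)\subseteq R(\gamma'_{g'})\subseteq R'(F')$. The other inclusion is symmetric.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{subsec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent{\it Step 1. Definition of the curve.}
By Lemma~\ref{lem:gap}, the sum of $\E[\gap(f+c)]$ over any finite set of heights is at most $1$. So the set $E$ consisting of $0$ and the heights with $\E[\gap(f+c)]>0$ is countable. Fix $c\notin E$ and let $F=f+c$. By Lemma~\ref{lem:arc}, $\eta_c(\ff):=X(F)$ is a.s.\ a chord, and its sides are $L(F)$ and $R(F)$. The remaining steps use only this and the fact that $\gap(F)=0$.

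\noindent{\it Step 2. Measurability, monotonicity and approximation.}
Let $(h',f')$ be a copy of $(h,f)$ which is conditionally independent given $\ff$. Lemma~\ref{lem:intrinsic}, applied in both directions, shows that the two decompositions give the same chord. Thus $\ff$ determines $\eta_c(\ff)$. The same lemma gives \eqref{it:mono}.

Let $(\ff_n)$ be as in \eqref{eqn:def}. By passing to subsequences, we may assume that $\|\ff_n-\ff-c\|_\infty\to0$ a.s. If $g^-<F<g^+$, then $h+g^-\le\ff_n\le h+g^+$ for large $n$. Lemmas~\ref{lem:coupled} and~\ref{lem:arc} then give $\eta(\ff_n)\to X(F)$. For an example of such a sequence, take $\ff_n=h+c+g_n$, where $g_n$ is the first element in an enumeration of $\CQ$ with $c(g_n)=0$ and $\|g_n-f\|_\infty<1/n$. This field is classical because $g_n$ takes countably many values.

\noindent{\it Step 3. Locality.}
Write $\ff'+c=h'+F'$ and work on the event in \eqref{it:local}. Choose a relatively open set $V$, from a fixed countable family, with $X(F)\subseteq V$ and $\ol V\subseteq U$. By compactness, if $g^-<F<g^+$ are elements of $\CQ$ close enough to $F$, then
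\[ S=\ol\D\setminus\big(L(\gamma_{g^+})\cup R(\gamma_{g^-})\big)\subseteq V. \]
If $g'\in\CQ$ is close enough to $F'$, then $h+g^-<h'+g'<h+g^+$ on $U$. Let $k_t^\pm=G_t(h+g^\pm)$ and $k_t=G_t(h'+g')$. We have $k_t^-\le k_t^+$ on $\ol\D$.

We claim that $k_t^-<k_t<k_t^+$ on $\ol V$ for small $t$. It is enough to show that $P_tw\to w$ uniformly on $\ol V$ if $w\in H^{-1}(\D)$ is continuous on $U$ and vanishes on $U\cap\partial\D$. Let $\vartheta$ be a smooth cutoff supported in $U$ and equal to $1$ near $\ol V$. Then $P_t(\vartheta w)\to\vartheta w$ uniformly, since $\vartheta w\in C_0$. Also $P_t((1-\vartheta)w)\to0$ uniformly on $\ol V$, since the heat kernel and its gradient tend to $0$ uniformly away from the diagonal. This proves the claim.

Let $\wt k_t=\max(k_t^-,\min(k_t,k_t^+))\in\CG$. By Proposition~\ref{prop:order}, the line of $\Fh_0+\xi_t+\wt k_t$ lies between the lines of $T_t(h+g^\pm)$. Take a sequence $t\downarrow0$ along which the convergence in Lemma~\ref{lem:heat} is almost sure for all of the countably many fields involved. For small $t$ in this sequence, the region between these two lines is contained in $V$, where $\wt k_t=k_t$. By (L), the line of $\Fh_0+\xi_t+\wt k_t$ is then also the line of $T_t(h'+g')$. Letting $t\downarrow0$ gives $\gamma'_{g'}\subseteq S$. Letting $g'\to F'$ and then $g^\pm\to F$ gives $X'(F')\subseteq X(F)$. Both sets are chords, so they are equal.
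\end{proof}

\section{The line at height zero}\label{sec:zero}

\subsection{The general criterion}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By Lemma~\ref{lem:arc} and the proof of Theorem~\ref{thm:main}, it suffices to show that $\gap(f)=0$ a.s.

Let $F^s=s\psi+f^s$. For $s<s'$, the functions $F^s/\psi$ and $F^{s'}/\psi$ are continuous on $\ol\D$, have boundary values $s$ and $s'$, and are strictly ordered on $\ol\D$. Hence there is $g\in\CQ$ with $c(g)=0$ and $F^s\le g\le F^{s'}$. For small rational $c>0$ we have $g+c>F^s$ and $g-c<F^{s'}$. Proposition~\ref{prop:close} and its mirror image thus give $L(\gamma_g)\subseteq L(F^s)$ and $R(\gamma_g)\subseteq R(F^{s'})$. By Lemma~\ref{lem:gap}, $\gap(F^s)=0$ a.s.\ for all but countably many $s$.

Fix such an $s$ and weight the probability measure by a function of $\ff^s$ so that $\ff^s$ has the law of $\ff$. Under the new measure, $h$ is classical and $\gap(F^s)=0$ a.s. We now have two decompositions of fields with the same law. Couple them so that their sums agree. By Lemma~\ref{lem:intrinsic} they give the same sets $L$ and $R$, so $\gap(f)=0$ a.s.
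\end{proof}

\subsection{Independent perturbations}

\begin{proof}[Proof of Corollary~\ref{cor:ind}]
As $\psi\in H_0^1(\D)$, Theorem~\ref{thm:zero} applies with $f^s=f$. For the second assertion we may assume that $f$ is deterministic. Take $g_n\in\CQ$ with $c(g_n)=0$ and $g_n\to f$ uniformly. Then $\gamma^n:=\gamma_{g_n}$ converges a.s.\ to $\gamma:=\eta_0(h+f)$. Given $\gamma^n$, the field $h$ on either side $O$ of $\gamma^n$ is a GFF with mean $m_n=\mp\lambda-H_Og_n$.

Let $\rho\in C_c^\infty(\D)$, and let $\Theta$ be a bounded Hausdorff-continuous function which vanishes on sets that meet a fixed neighborhood of the support of $\rho$. If $\mathsf G_n$ is the Green's function of $\D\setminus\gamma^n$, then
\[ \E\big[e^{i(h,\rho)}\Theta(\gamma^n)\big]=\E\big[e^{i(m_n,\rho)-\frac12(\rho,\mathsf G_n\rho)}\Theta(\gamma^n)\big]. \]
The connected sets $\gamma^n\cup\partial\D$ converge to $\gamma\cup\partial\D$. By the Beurling estimate and the uniform continuity of $f$, the functions $m_n$ converge locally uniformly to $\mp\lambda-H_Of$ in each component $O$ of $\D\setminus\gamma$, and the Green's functions converge as well. Bounded convergence gives the same identity for $\gamma$, which identifies the conditional law.
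\end{proof}

\subsection{The sine-Gordon field}
We use the following from \cite[Theorems~1.2, 2.2 and Section~3]{BH}. Let $W$ be a cylindrical Brownian motion in $L^2$ of the torus, let $q_t=e^{t(\Delta-1)/2}$, and let $\Gamma_t=\int_t^\infty q_r\,dW_r$. Then $\Phi=\Phi_0$, where $(\Phi_t)$ is the unique solution to
\begin{equation}\label{eqn:sg}
\Phi_t=\Gamma_t-\int_t^\infty b_r(\Phi_r)\,dr,
\end{equation}
and $\Phi_t$ is a function of the increments of $W$ after time $t$. For small $r$, $k\in\{0,1\}$, and continuous $u,u'$, the drift satisfies
\begin{equation}\label{eqn:lip}
\|\partial^kb_r(u)\|_\infty\le Cr^{-k/2-\beta/8\pi},\qquad \|\partial^kb_r(u)-\partial^kb_r(u')\|_\infty\le Cr^{-k/2-\beta/8\pi}\|u-u'\|_\infty.
\end{equation}
Finally, $\Phi_0-\Gamma_0\in C^\nu$ for every $\nu<\min(1,2-\beta/4\pi)$.

\begin{proof}[Proof of Corollary~\ref{cor:sg}]
\noindent{\it Step 1. Decomposition of the field.}
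Since $\beta<6\pi$, we can fix $1/2<\alpha<\nu<\min(1,2-\beta/4\pi)$. Let $\Gamma$ be the mean-zero massless GFF on the torus built from the same Gaussian Fourier coefficients as $\Gamma_0$. The coefficients of $\Gamma_0-\Gamma$ have standard deviation $O(|k|^{-3})$, so $\Gamma_0-\Gamma\in C^\nu$. Thus $\Phi=\Gamma+e^0$ with $e^0\in C^\nu$. In particular $H_\D\Phi$ is defined, as the limit of the harmonic extensions of mollifications of $\Phi$.

By the Markov property, $h=\Fh_0+\sqrt{2\pi}(\Gamma-H_\D\Gamma)$ is a GFF as in the introduction. Write $\Pi u=u-(1-\omega)H_\D u$. Harmonic extension is bounded on $C^\nu$, so for $u\in C^\nu$ we have
\begin{equation}\label{eqn:pi}
\Pi u\in\psi C_0\quad\text{and}\quad|\Pi u|\le C\|u\|_{C^\nu}\psi.
\end{equation}
Hence $\ff=h+f$ with $f=\sqrt{2\pi}(\omega H_\D\Gamma+\Pi e^0)\in\psi C_0$.

\noindent{\it Step 2. Shifting the noise.}
Extend $\psi$ by zero to the torus. Fix a small $T>0$ and let
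\[ \psi_t=(1-t/T)_+\,q_t^2\psi,\qquad a_t=\mathbf 1_{t<T}\,q_t\big(\psi/T+(1-t/T)(1-\Delta)\psi\big). \]
Then $\psi_t=\int_t^\infty q_ra_r\,dr$ and $\|\psi_t\|_\infty\le1$. Also $\int_0^\infty\|a_t\|_{L^2}^2\,dt<\infty$, because $\psi\in H^1$. Let $(\Phi^s_t)$ solve \eqref{eqn:sg} with $dW_t$ replaced by $dW_t+sa_t\,dt$, that is, with $\Gamma_t+s\psi_t$ in place of $\Gamma_t$. By the Cameron--Martin theorem, $\Phi_0^s$ and $\Phi$ have equivalent laws.

We have $\Phi_t^s=\Phi_t$ for $t\ge T$. If $T$ is small, then \eqref{eqn:lip} and Gr\"onwall's inequality give $\|\Phi_t^s-\Phi_t^{s'}\|_\infty\le2|s-s'|$ for all $t>0$. Write $\Phi_0^s=\Gamma+s\psi+e^s$. Interpolating between $k=0$ and $k=1$ in \eqref{eqn:lip} gives
\[ \|e^s-e^{s'}\|_{C^\nu}\le C|s-s'|\int_0^Tr^{-\nu/2-\beta/8\pi}\,dr. \]
The integral tends to $0$ with $T$ by our choice of $\nu$. By \eqref{eqn:pi}, we can therefore fix $T$ so that $|\Pi e^s-\Pi e^{s'}|\le\frac12|s-s'|\psi$. As $\Pi\psi=\psi$, the fields
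\[ \Fh_0+\sqrt{2\pi}\,\Pi\Phi_0^s=h+\sqrt{2\pi}\big(s\psi+\omega H_\D\Gamma+\Pi e^s\big) \]
are strictly increasing in $s$. After rescaling $s$, they satisfy the hypotheses of Theorem~\ref{thm:zero}.
\end{proof}

\appendix
\section{A boundary hitting lemma}\label{app}

The following is standard for piecewise constant boundary data. For $\wt\kappa=4$, related statements with general boundary data appear in \cite{PW,ASW}.

Fix $\wt\kappa\ge4$ and let $\rho_*=\wt\kappa/2-2$. Consider a field on $\h$ which is the sum of a zero-boundary GFF, a deterministic element of its Cameron--Martin space, and a deterministic harmonic function $m$. Suppose that $m$ is bounded near $0$, with boundary values $-\wt\lambda(1+\rho_L)$ on $(-\eps,0)$ and $\wt\lambda(1+\rho_R)$ on $(0,\eps)$, where $\rho_L,\rho_R\ge\rho_*$. By (L), the $\SLE_{\wt\kappa}$ curve $\zeta$ of this field is defined until it leaves any bounded set whose closure meets $\R$ only in $(-\eps,\eps)$. Let $\sigma$ be the supremum of these exit times. By absolute continuity, $\zeta$ does not return to $\R$ before time $\sigma$.

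\begin{lemma}\label{lem:hit}
Let $I\subseteq(0,\infty)$ be an open interval near which $m$ is locally bounded and on which its boundary values are at least $\wt\lambda(1+\rho_*)$. Then a.s.\ $\zeta(t)$ does not converge to a point of $I$ as $t\uparrow\sigma$.
\end{lemma}
\begin{proof}
\noindent{\it Step 1. Localization.}
On the event in question, the closure of the curve is compact and meets $\R$ only at $0$ and at one point of $I$. So it lies in one of countably many bounded relatively open sets $V$ with $\ol V\cap\R\subseteq(-\eps,\eps)\cup J^\circ$ for a compact interval $J\subseteq I$. By (L) and absolute continuity on $V$, we may drop the Cameron--Martin term and change the boundary data away from $\ol V$. We may thus assume that they are $-\wt\lambda(1+\rho_L)$ on $\R_-$ and $\wt\lambda(1+r(x))$ on $\R_+$, where $r\ge\rho_*$ is bounded and equals $\rho_R$ off $J$.

\noindent{\it Step 2. The driving function.}
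Let $g_t$ and $W_t$ be the Loewner maps and the driving function of $\zeta$, and let $V_t^\pm=g_t(0^\pm)$. We claim that for $t<\sigma$,
\begin{equation}\label{eqn:drive}
dW_t=\sqrt{\wt\kappa}\,dB_t+\frac{\rho_L}{W_t-V_t^-}\,dt-\int_0^\infty\frac{r(x)g_t'(x)}{(g_t(x)-W_t)^2}\,dx\,dt
\end{equation}
for a Brownian motion $B$. If $r\equiv\rho_R$, this is the equation of $\SLE_{\wt\kappa}(\rho_L;\rho_R)$, and the conditional mean $\Fh_t$ of the field satisfies $d\Fh_t=2\,\mathrm{Im}\big((g_t-W_t)^{-1}\big)dB_t$ \cite{MS}.

In general, let $u$ be the bounded harmonic function with boundary values $\wt\lambda(r-\rho_R)\mathbf 1_J$. Let $U$ be a large half-disk with a small neighborhood of $J$ removed. Let $\vartheta$ be a smooth compactly supported cutoff which is $1$ near $\ol U$ and $0$ near $J$. On $U$, our field is the Cameron--Martin shift by $\vartheta u$ of the field with $r\equiv\rho_R$. Until the curve leaves $U$, this shift weights its law by the stochastic exponential of $-\frac1{2\pi}\int(\Fh_t-\Fh_t|_{t=0})\Delta(\vartheta u)$. By Girsanov's theorem, the Brownian motion acquires the drift
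\[ -\frac1\pi\int_\h\mathrm{Im}\Big(\frac1{g_t-W_t}\Big)\Delta(\vartheta u)=-\frac1\pi\int_J\frac{u(x)g_t'(x)}{(g_t(x)-W_t)^2}\,dx, \]
where we applied Green's formula to $(\vartheta-1)u$. Since $\sqrt{\wt\kappa}\,\wt\lambda=\pi$, this gives \eqref{eqn:drive}.

\noindent{\it Step 3. Conclusion of the proof.}
Let $Y_t=V_t^+-W_t$, which is positive on $(0,\sigma)$. The integral in \eqref{eqn:drive} is at least $\rho_*/Y_t$, and $2+\rho_*=\wt\kappa/2$. It\^o's formula therefore gives
\[ d\log Y_t\ge-\frac{\sqrt{\wt\kappa}}{Y_t}\,d\wt B_t,\qquad d\wt B_t=dB_t+\frac{\rho_L}{\sqrt{\wt\kappa}\,(W_t-V_t^-)}\,dt. \]
Suppose that $\zeta$ converges to a point of $I$. Then $\sigma<\infty$, and $Y_t\to0$ as $t\uparrow\sigma$ because the harmonic measure of the right side of the hull tends to $0$. As $V_t^+-V_t^-$ is increasing, $W_t-V_t^-$ is bounded below on $[s,\sigma)$ for each $s>0$.

So fix rational $s,\delta>0$, start at time $s$, and stop at the first of $\sigma$, time $1/\delta$, and the time at which $W_t-V_t^-\le\delta$. Up to this time, $\wt B$ is a Brownian motion under an equivalent measure, so $\log Y$ is bounded below by a continuous local martingale. Such a process a.s.\ does not tend to $-\infty$. Hence the event has probability zero.
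\end{proof}

\end{document}
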